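\documentclass{amsart}

\usepackage{amssymb, amsfonts, amsthm, amsmath, enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[sharp rate--distance inequality]{Sharp rate--distance inequality for planar surface codes with twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the best constant in the Bravyi--Poulin--Terhal bound $kd^2 \leq cn$ for planar surface codes with twists, that is, for the quantum codes with a qubit at each vertex and a check on each face of a plane graph with vertex degrees $3$ and $4$. If such a code has $n$ qubits, $k \geq 1$ logical qubits, and distance $d$, then
\[
(k+1)\, d^2 \leq 4n ,
\]
whatever the sizes of the faces. For every $k$ the constant $4$ is optimal, and it is approached by geometrically local families with checks of bounded weight. Thus the least possible overhead is asymptotically $d^2/2$ qubits for one logical qubit, and $d^2/4$ qubits per logical qubit for many. The triangle codes of Yoder and Kim and the stellated surface codes of Kesselring, Pastawski, Eisert, and Brown need $3d^2/4$ and $d^2/2$, respectively.
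\end{abstract}

\maketitle

\section{Introduction}
The objects of this paper are the quantum error-correcting codes defined by plane graphs, and our aim is to find how few qubits such a code can have when its distance and its number of logical qubits are prescribed. We obtain the sharp constant by treating this as a problem on lengths and areas in plane graphs. Our main tool is an inequality for crossing chords of a circle, which bounds from below the number of vertices around each twist defect. We begin with the background.

Consider a stabilizer code that encodes $k$ logical qubits into $n$ qubits with distance $d$, and suppose that the qubits lie in the Euclidean plane with bounded density and that the checks have bounded diameter. Bravyi, Poulin, and Terhal \cite{BPT} proved that
\begin{equation}\label{E:BPT}
k d^2 \leq c\, n,
\end{equation}
where $c$ depends on the density and the diameter. Surface codes attain \eqref{E:BPT} up to a constant factor. What is left to decide for them is therefore the constant, which determines the number of data qubits spent on each logical qubit.

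The best constants have come from surface codes with \emph{twists} \cite{Kit, Bom}, and we use the description of these codes given by Sarkar and Yoder \cite{SY}. Let $G$ be a finite connected graph embedded in the sphere, with all vertex degrees $3$ or $4$, and put a qubit at each vertex. Label the corners at a vertex of degree $4$ cyclically by the Pauli operators $X, Z, X, Z$ of its qubit, and those at a vertex of degree $3$ by $X, Y, Z$. The \emph{check} of a face is the product of the labels of its corners. The checks commute, and we call the stabilizer code that they define a \emph{planar surface code}. The vertices of degree $3$ carry the twists, and if there are $M>0$ of them then $k = M/2 -1$. The usual patches with boundary belong to this class, the exterior of the patch being one of the faces.

One of the stated purposes of the formalism in \cite{SY} was the search for surface codes with better constants, and the problem behind that search is the following.

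\begin{question}\label{Q}
What is the smallest $c$ such that \eqref{E:BPT} holds for all planar surface codes? More precisely, for a given $k$, what is the infimum of $n/d^2$?
\end{question}

Here is what has been known. The rotated surface code of Bombin and Martin-Delgado \cite{BM} has $k=1$ and $n = d^2$. By moving a twist to the center of the patch, Yoder and Kim \cite{YK} obtained the triangle codes, for which $k=1$ and
\[
n = \frac{3d^2+1}{4}.
\]
Kesselring, Pastawski, Eisert, and Brown \cite{KPEB} generalized these to the stellated surface codes. They have an $s$-fold symmetry, and for odd $s$ they satisfy
\[
\frac{kd^2}{n} \to 2 - \frac{2}{s} \qquad (d \to \infty).
\]
Sarkar and Yoder \cite{SY} proposed another planar family with $kd^2/n \to 2$, and a family on surfaces of higher genus with $kd^2/n \to 4$; the distances of both were conjectured there. Dense packings of twists adapted to hardware were studied recently by Low et al.\ \cite{Low}. In the opposite direction, the bound \eqref{E:BPT} and the bounds of Fetaya \cite{Fet} and Delfosse \cite{Del} for homological codes have constants that depend on the locality or on the weights of the checks. As far as we know, it had not been shown that the constant in Question~\ref{Q} is finite.

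Our first result is the upper bound.

\begin{theorem}\label{T1}
Suppose a planar surface code has $n$ qubits, $k \geq 1$ logical qubits, and distance $d$. Then
\[
(k+1)\, d^2 \leq 4n .
\]
\end{theorem}

Theorem~\ref{T1} assumes nothing about locality or the weights of the checks. Our second result shows that it cannot be improved even for local families.

\begin{theorem}\label{T2}
For all positive integers $k$, $m$, and $r$ there is a planar surface code with $k$ logical qubits, checks of weight at most $8m$, and
\[
n = 2r(2r+1)\, m^2 (k+1), \qquad d \geq 2r(2m-1).
\]
In particular,
\[
\frac{(k+1)\, d^2}{n} \geq \left( 2 - \frac{1}{m} \right)^2 \frac{2r}{2r+1}.
\]
Moreover, there is an absolute constant $C$ such that the qubits can be placed in $\mathbb{R}^2$ with at most $Cm^2$ of them in each unit disk, and with each check supported in a set of diameter at most $C$.
\end{theorem}

These two theorems answer Question~\ref{Q}: the infimum of $n/d^2$ is $(k+1)/4$ for every $k \geq 1$, and the smallest constant is $c=4$. Small values of $m$ already pass the earlier planar ratios, at the price of heavier checks. With $m=2$ we get $kd^2/n$ arbitrarily close to $9/4$, and with $k=1$ and $m=3$ we get $n/d^2$ arbitrarily close to $18/25 < 3/4$. We do not determine the best constant for a prescribed check weight. Nor do we treat color codes, or punctured codes such as those of \cite{DIP}, in which the checks of several faces are omitted.

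To prove Theorem~\ref{T1} we surround the twists by disjoint disks and show that each disk contains about $d^2/8$ qubits or more. The second step is a discrete filling inequality. It is a relative of Pu's inequality \cite{Pu}, of its Finsler version due to Ivanov \cite{Iva}, and of the theorem of Lins \cite{Lin} on graphs in the projective plane, and as in \cite{Iva} we estimate the area by a quadratic expression in the boundary distances. The new difficulty is that our antipodal map exchanges a graph with its dual, so that there is no projective plane to pass to.

The remaining sections are arranged in the following way. Section~\ref{prelim} translates the parameters of a code into graph theory and introduces a refinement of graphs. The inequality for chords is established in Section~\ref{S:chords}, and the filling inequality is deduced from it in Section~\ref{S:Lemma}. Theorems~\ref{T1} and \ref{T2} are proved in Sections~\ref{ProofT1} and \ref{ProofT2}, and Section~\ref{S:last} extends Theorem~\ref{T1} to surfaces of higher genus.

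\section{Preliminaries}\label{prelim}
It is convenient to attach a pendant edge to each vertex of degree $3$, inside the corner labelled $Y$. This corner splits into two, which we label $Z$ and $X$, and the checks are unchanged up to phases. So from now on $G$ is a finite connected graph embedded in the sphere $S^2$, with loops and multiple edges allowed, that has $n \geq 1$ vertices of degree $4$, called \emph{qubits}, and $M$ vertices of degree $1$, called \emph{twists}. The number $M$ is even. We denote by $T$ the set of twists and by $F$ the set of faces. Each face is an open disk.

The dual graph $G^*$ has vertex set $F$, and its faces are $n$ quadrilaterals, one around each qubit, and $M$ monogons, one around each twist. We write $x^*$ for the edge dual to an edge $x$ of $G$. Draw both diagonals of every quadrilateral, crossing at the qubit. The graph $H$ with vertex set $F$ whose edges are these $2n$ \emph{diagonals} is called the \emph{decoding graph}. By a \emph{cycle} we mean a set of edges having even degree at every vertex, and sets of edges are added modulo $2$.

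We ignore the phases of Pauli operators, since $k$ and $d$ do not depend on them. A diagonal ends at two opposite corners of its qubit, and we identify it with the label ($X$ or $Z$) of the \emph{other} two corners. Pauli operators then become sets $P$ of diagonals. The weight $\wt(P)$ is the number of qubits at which $P$ contains at least one diagonal, so $\wt(P) \leq |P|$. A diagonal anticommutes exactly with the labels of the corners where it ends. Hence $P$ commutes with the check $S_f$ of a face $f$ if and only if $P$ has even degree at $f$. In other words, if $\mathcal{S}$ is the span of the checks and $\mathcal{Z}$ is the space of cycles of $H$, then $\mathcal{Z}$ is the symplectic complement of $\mathcal{S}$ in $\mathbb{F}_2^{2n}$. The parameters of the code are by definition
\[
k = n - \dim \mathcal{S}, \qquad d = \min \{ \wt(P) : P \in \mathcal{Z} \setminus \mathcal{S} \}.
\]

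A closed curve in $S^2 \setminus T$, and likewise a cycle of $H \cup G^*$, has a homology class in $H_1(S^2 \setminus T; \mathbb{F}_2)$, which we simply call its \emph{class}. The class of a small circle around a twist $t$ is also denoted by $t$. These classes generate the homology group, with the single relation $\sum_{t \in T} t =0$. A class is \emph{even} or \emph{odd} according to the number of its terms. Since the twists are the only vertices of odd degree, a closed curve transverse to $G$ has even class if and only if it crosses $G$ an even number of times. A diagonal, when pushed off its qubit, crosses $G$ twice, so every cycle of $H$ has even class.

The next lemma is known in substance (see \cite{SY}). We prove it in the form that we need.

\begin{lemma}\label{L:class}
If $M=0$ then $k=0$. If $M>0$ then $k = M/2-1$, and a cycle of $H$ belongs to $\mathcal{S}$ if and only if its class is zero.
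\end{lemma}
\begin{proof}
For a corner $\kappa$ of a quadrilateral, let $\Delta_\kappa$ be the triangle formed by the two sides at $\kappa$ and the diagonal that cuts $\kappa$ off. It is a cycle of class zero, and its diagonal is the label of $\kappa$. Add the triangles of all such corners at a vertex $f$ of $G^*$. Each edge of $G^*$ appears an even number of times, so the sum is $S_f$. Therefore every element of $\mathcal{S}$ is a cycle of class zero.

Any two edges $x$ and $y$ of $G$ are connected by a sequence of edges in which consecutive terms bound a corner at a qubit. Adding the corresponding triangles, we find a set $P$ of diagonals such that
\begin{equation}\label{E:prop}
x^* + y^* + P \quad \mbox{is a cycle of class zero.}
\end{equation}
Thus the ends of $y^*$ are connected in $H \cup \{x^*\}$, and since $y$ is arbitrary, $H \cup \{x^*\}$ is connected. If $h$ is the number of components of $H$, then $\dim \mathcal{Z} = 2n - |F| + h$, hence $\dim \mathcal{S} = |F| - h$. Euler's formula gives $|F| = n + 2 - M/2$, so
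\[
k = M/2 - 2 + h .
\]
As $h \leq 2$, this settles the case $M=0$. If $M>0$, take for $x$ the edge at a twist $t$. Then $x^*$ is a loop, so $h=1$ and $k = M/2-1$.

If $y$ is the edge at another twist $t'$, then $P$ in \eqref{E:prop} is a cycle of class $t+t'$. Therefore $\mathcal{Z}/\mathcal{S}$ maps onto the space of even classes. Both spaces have dimension $2k = M-2$, so the map is injective.
\end{proof}

From now on we assume $k \geq 1$, that is, $M \geq 4$. Define
\[
\delta(G) = \min \{ |P| : P \mbox{ is a cycle of $H$ with nonzero class} \}.
\]
By Lemma~\ref{L:class} we have $d \leq \delta(G)$.

For a positive integer $m$ we define the \emph{refinement} $G_m$ of $G$ by subdividing the quadrilaterals of $G^*$. Suppose a quadrilateral has corners $a, b, a', b'$ in cyclic order. Insert vertices $a_1, \ldots, a_{m-1}$ and join each of them to $b$ and $b'$. With $a_0 = a$ and $a_m = a'$, this gives $m$ quadrilaterals with corners $a_{i-1}, b, a_i, b'$. In the $i$th one insert vertices $b_{i,1}, \ldots, b_{i,m-1}$ and join each of them to $a_{i-1}$ and $a_i$. With $b_{i,0} = b$ and $b_{i,m} = b'$, we obtain $m^2$ quadrilaterals $Q_{ij}$, $1 \leq i, j \leq m$, whose diagonals are $a_{i-1}a_i$ and $b_{i,j-1} b_{i,j}$. Let $G_m$ be the dual of the resulting graph. It has $m^2 n$ qubits and the same twists as $G$. In terms of codes, we have replaced every qubit by a block of Shor's code \cite{Sho} of size $m \times m$.

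\begin{lemma}\label{L:refine}
If $P'$ is a cycle of nonzero class in the decoding graph of $G_m$, then
\[
\wt(P') \geq \left( m - \tfrac{1}{2} \right) \delta(G).
\]
\end{lemma}
\begin{proof}
Consider one quadrilateral of $G^*$. Since $P'$ has even degree at the vertices $a_i$, the number of its diagonals of the form $a_{i-1}a_i$ has a parity $\alpha$ independent of $i$. Since it has even degree at the vertices $b_{i,j}$, it contains either all or none of the edges of each path $b_{i,0} b_{i,1} \cdots b_{i,m}$. Let $\beta$ be the parity of the number of paths that it contains. Put the diagonal $aa'$ into a set $P$ if $\alpha$ is odd, and put $bb'$ into $P$ if $\beta$ is odd. Do this for every quadrilateral. Within each of them $P+P'$ is a cycle of class zero, so $P$ is a cycle of $H$ with the same class as $P'$. Hence $|P| \geq \delta(G)$.

If $\alpha$ is odd, then for every $i$ the cycle $P'$ uses some $Q_{ij}$. If $\beta$ is odd, then for some $i$ it uses every $Q_{ij}$. So a quadrilateral contributes at least $m$ to $\wt(P')$ if it contains one diagonal of $P$, and at least $2m-1$ if it contains two.
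\end{proof}

The fact that a logical $Y$ of a block costs almost twice as much as a logical $X$ or $Z$ is also exploited in yoked surface codes \cite{GNBJ}, where it is combined with a nonlocal parity check.

\section{Crossing inequality for chords}\label{S:chords}
Let $L \geq 3$ be an odd integer, and place the elements of $\mathbb{Z}/2L\mathbb{Z}$ in order on a circle. A \emph{chord} is a pair of distinct points of the same parity, and it is called even or odd accordingly. Since $L$ is odd, each chord can be written as $[p,q]$ with $q - p \in \{2, 4, \ldots, L-1\}$, uniquely up to a shift by $2L$. We call $q-p$ its \emph{length}, and we say that it \emph{covers} the points strictly between $p$ and $q$, taken modulo $2L$. A chord is \emph{long} if its length is $L-1$. Two chords \emph{cross} if they have opposite parities and their ends alternate on the circle. For chords of opposite parities this means that one of them covers exactly one end of the other.

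A \emph{weight} is a nonnegative function on the set of chords. For weights $\nu$ and $\nu'$ we put
\[
D_\nu (c) = \sum_{c' \text{ crosses } c} \nu(c'), \qquad \langle \nu, \nu' \rangle = \sum_c \nu'(c) D_\nu (c).
\]
The form $\langle \cdot, \cdot \rangle$ is bilinear and symmetric. The antipodal map $\sigma(j) = j+L$ exchanges even and odd chords, and we call $\nu$ \emph{symmetric} if $\nu(\sigma c) = \nu(c)$ for all $c$.

\begin{theorem}\label{T:chords}
Suppose $\lambda > 0$ and $\nu$ is a symmetric weight such that $D_\nu(c) \geq \lambda$ for every long chord $c$. Then
\[
\langle \nu, \nu \rangle \geq 2 \lambda^2 .
\]
\end{theorem}
\begin{proof}
Let $\mathcal{P}$ be the convex polyhedron of all weights $\nu'$, symmetric or not, with $D_{\nu'}(c) \geq \lambda$ for every long chord $c$. Replacing $\nu'$ by $\min(\nu', \lambda)$ keeps it in $\mathcal{P}$, preserves symmetry, and does not increase $\langle \nu', \nu' \rangle$. By compactness we may therefore assume that $\nu$ minimizes $\langle \nu, \nu \rangle$ among the symmetric elements of $\mathcal{P}$.

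If $\nu' \in \mathcal{P}$ is symmetric, differentiation along the segment from $\nu$ to $\nu'$ gives $\langle \nu, \nu' \rangle \geq \langle \nu, \nu \rangle$. The same holds for every $\nu' \in \mathcal{P}$, because averaging $\nu'$ with $\nu' \circ \sigma$ does not change $\langle \nu, \nu' \rangle$. So $\nu$ minimizes the linear function $\nu' \mapsto \sum_c \nu'(c) D_\nu(c)$ on $\mathcal{P}$. By linear programming duality there is a weight $\mu$, supported on the long chords, such that $\langle \nu, \nu \rangle = \lambda \sum_c \mu(c)$ and
\begin{equation}\label{E:dual}
D_\mu (c) \leq D_\nu (c) \quad \mbox{for every chord $c$, with equality if } \nu(c) > 0 .
\end{equation}
After averaging we may assume that $\mu$ is symmetric. Then the even chords and the odd chords have the same total $\mu$-weight $\tau$, and
\begin{equation}\label{E:tau}
\langle \nu, \nu \rangle = 2 \lambda \tau, \qquad D_\mu(c) \leq \tau \quad \mbox{for every chord } c.
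\end{equation}

Call a chord \emph{tight} if equality holds for it in \eqref{E:dual}. The chords in the support of $\nu$ are tight, and $\nu \neq 0$. Let $[p,q]$ be a tight chord of the greatest length. We will show that
\begin{equation}\label{E:goal}
D_\nu([p,q]) \geq \lambda .
\end{equation}
This gives $\tau \geq \lambda$, and then the theorem follows from \eqref{E:tau}.

Consider the long chord $e = [q+1, q+L]$, whose parity is opposite to that of $[p,q]$. Let $c$ be a chord in the support of $\nu$ that crosses $e$. Being tight, it has length at most $q-p$. We claim that $\sigma c$ covers $p$ or $q$.

The chord $c$ covers $q+L$ or $q+1$. In the first case $\sigma c$ covers $q$. In the second case write $c = [a,b]$ with $a \leq q < b$. Then $p<a$, because $b - a \leq q-p$. Suppose that $b - p \leq L-1$, so that $[p,b]$ is a chord of length greater than $q-p$. For any chord $[x,y]$, the number $D_\nu([x,y])$ is the total weight of the chords having exactly one end in the set $\{x+1, x+3, \ldots, y-1\}$. Since cut functions are submodular, we get
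\begin{equation}\label{E:submod}
D_\nu([p,b]) + D_\nu([a,q]) \leq D_\nu([p,q]) + D_\nu([a,b]),
\end{equation}
where the term with $[a,q]$ is zero if $a=q$. For $\mu$ in place of $\nu$ we have equality in \eqref{E:submod}. Indeed, no chord covers both ends of a long chord, so $D_\mu([x,y])$ is the sum, over $j \in \{x+1, x+3, \ldots, y-1\}$, of the $\mu$-weight of the chords ending at $j$. As $[p,q]$ and $[a,b]$ are tight, it follows that
\[
D_\nu([p,b]) + D_\nu([a,q]) \leq D_\mu([p,b]) + D_\mu([a,q]).
\]
By \eqref{E:dual} the chord $[p,b]$ is then tight, contrary to the choice of $[p,q]$. Therefore $b - p \geq L+1$. Since $a \leq q < p+L$, the chord $c$ covers $p+L$, and so $\sigma c$ covers $p$. This proves the claim.

The chord $\sigma c$ has length at most $q-p$, so it cannot cover both $p$ and $q$. Its parity is opposite to that of $[p,q]$, hence it crosses $[p,q]$. Thus $\sigma$ maps the chords in the support of $\nu$ that cross $e$ injectively to chords that cross $[p,q]$. Since $\nu$ is symmetric, we obtain $D_\nu([p,q]) \geq D_\nu(e) \geq \lambda$, which is \eqref{E:goal}.
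\end{proof}

\section{A lemma}\label{S:Lemma}
We now apply Theorem~\ref{T:chords} to the neighborhood of a twist. A \emph{patch} is a closed topological disk $D$ with the following properties: it contains exactly one twist, $G \cap D$ is connected, and $\partial D$ avoids the vertices of $G$ and crosses its edges transversally at finitely many points. These points are the \emph{legs} of $D$. Counting degrees in $G \cap D$ shows that the number of legs is odd.

The components of $D \setminus G$ are the \emph{regions} of $D$. Let $H_D$ be the graph whose vertices are the regions, in which each diagonal at a qubit of $D$ joins the regions containing the two corners where it ends. If $x \in G \cap D$ is not a vertex, we denote by $\ell_D(x)$ the distance in $H_D$ between the regions on the two sides of $x$.

Suppose $x$ and $y$ lie close to a qubit of $D$ on two consecutive edges, with regions $R_1, R_2$ beside $x$ and regions $R_2, R_3$ beside $y$. A diagonal joins $R_1$ to $R_3$, so
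\begin{equation}\label{E:step}
\ell_D(y) \leq \ell_D(x) + 1 .
\end{equation}
Next to the twist we have $\ell_D = 0$. As $G \cap D$ is connected, $\ell_D$ is finite everywhere.

We use the fractional form of the theorem of Okamura and Seymour \cite{OS}, which says the following. Suppose a finite graph is drawn without crossings in a closed disk, and nonnegative \emph{demands} are assigned to some pairs of vertices on the boundary of the disk. Suppose also that, for every set $U$ of vertices, the total demand of the pairs separated by $U$ is at most the number of edges with exactly one end in $U$. Then all the demands can be routed simultaneously by flows whose sum on each edge is at most $1$. In particular, the number of edges is at least the sum over the pairs of demand times distance.

\begin{lemma}\label{ML}
Let $D$ be a patch.
\begin{enumerate}[(a)]
\item If $x$ and $x'$ are distinct legs, then any walk in $H_D$ between the two sides of $x$ has a region in common with any walk between the two sides of $x'$.
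\item If $\ell_D(x) \geq \lambda \geq 0$ for every leg $x$, then $D$ contains at least $\lambda^2/2$ qubits.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the number of legs and $N$ the number of qubits of $D$. If $L=1$, the two sides of the leg lie in the same region and there is nothing to prove. So assume $L \geq 3$, and in (b) assume $\lambda>0$.

Let $\widetilde{D}$ be the double cover of $D$ branched at the twist. It is a disk, and we denote its covering involution by $\sigma$. The lift of $G \cap D$ is connected. It has $2N$ vertices of degree $4$ and one of degree $2$, and it cuts $\partial \widetilde{D}$ into $2L$ arcs, which lie in distinct regions. We number these arcs and their regions in order by $\mathbb{Z}/2L\mathbb{Z}$, so that $\sigma(j) = j+L$. The regions of $D$ are simply connected and do not contain the twist, so each has two lifts.

All the interior vertices have even degree. Hence the regions of $\widetilde{D}$ can be colored black and white so that the two sides of every edge have different colors, and we let the even arcs be black. Because $L$ is odd, $\sigma$ exchanges the colors. The lift of $H_D$ is thus the disjoint union of a black graph $B$ and a white graph $W = \sigma B$. Each has $2N$ edges, and each is drawn in $\widetilde{D}$ without crossings, with the vertex $j$ on the arc $j$. At every qubit of $\widetilde{D}$ one edge of $B$ crosses one edge of $W$.

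Consider a walk in $H_D$ between the two sides of a leg, which lie below the regions $j$ and $j+1$. Its lift starting at $j$ keeps its color, so it ends at $j+1+L$. Conversely, every walk from $j$ to $j+1+L$ projects to such a walk. The pairs $\{j, j+1+L\}$ are exactly the long chords of Section~\ref{S:chords}.

(a) Both walks have lifts in $B$, and each lift joins the ends of a long even chord. At most $(L-1)/2$ even points lie strictly on either side of such a chord, and these are too few to contain both ends of another long chord. So the two chords share an end or have alternating ends. By planarity the two lifts have a common vertex.

(b) For $p$ and $q$ of the same parity let $\rho(p,q)$ be their distance in $B$ or $W$. Then $\rho$ is invariant under $\sigma$, and on long chords it is finite and at least $\lambda$. Since $\gcd(L+1, 2L) = 2$, it is finite on all chords. We decompose $\rho$ in the standard way for circular metrics (cf.\ \cite{CF}), by setting
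\[
\nu(\{p,q\}) = \tfrac{1}{2} \bigl( \rho(p+1,q+1) + \rho(p-1,q-1) - \rho(p+1,q-1) - \rho(p-1,q+1) \bigr).
\]
A shortest path from $p+1$ to $q+1$ meets a shortest path from $p-1$ to $q-1$, and exchanging their tails shows that $\nu \geq 0$. Clearly $\nu$ is symmetric. For a chord $[a,b]$, sum the formula over $p \in \{a+1, a+3, \ldots, b-1\}$ and $q \in \{b+1, b+3, \ldots, a+2L-1\}$. The sum telescopes, and we get
\begin{equation}\label{E:rho}
D_\nu([a,b]) = \tfrac{1}{2} \bigl( \rho(b,a) + \rho(a,b) - \rho(b,b) - \rho(a,a) \bigr) = \rho(a,b).
\end{equation}
In particular $\nu$ satisfies the hypothesis of Theorem~\ref{T:chords}.

Regard the values of $\nu$ on the even chords as demands in $B$. To verify the condition of Okamura and Seymour, let $U$ be a set of vertices of $B$, and let $K$ be the set of edges of $W$ that cross an edge of $B$ with exactly one end in $U$. The edges of $B$ that cross the edges of $W$ at a white region $R$ form a walk around $R$. This walk goes from $j-1$ to $j+1$ if $R$ is the boundary region $j$, and it is closed otherwise. Therefore the set $J$ of vertices of odd degree in $K$ consists of those odd $j$ for which $U$ separates $j-1$ from $j+1$.

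The set $K$ contains edge-disjoint paths that join the points of $J$ in pairs $c_1, \ldots, c_s$. If $U$ separates the ends of an even chord, then this chord covers an odd number of points of $J$, so it crosses some $c_i$. By \eqref{E:rho}, the total demand separated by $U$ is therefore at most
\[
\sum_{i=1}^s D_\nu(c_i) = \sum_{i=1}^s \rho(c_i) \leq |K|,
\]
and $|K|$ is the number of edges of $B$ with exactly one end in $U$. The theorem of Okamura and Seymour now applies, and together with \eqref{E:rho} and Theorem~\ref{T:chords} it gives
\[
2N \geq \sum_{c \text{ even}} \nu(c) \rho(c) = \tfrac{1}{2} \langle \nu, \nu \rangle \geq \lambda^2 . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{ProofT1}
Let $\lambda$ be the largest integer with $2\lambda < \delta(G)$. We call a family $(D_t)_{t \in T}$ \emph{admissible} if the $D_t$ are pairwise disjoint patches with $t \in D_t$, and
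\[
\ell_{D_t}(x) \leq \lambda+1 \quad \mbox{for every $t \in T$ and every leg $x$ of $D_t$.}
\]
Small disks around the twists form an admissible family. Among the admissible families that contain the greatest number of qubits, choose one with the least total number of legs. We claim that
\begin{equation}\label{E:claim}
\ell_{D_t}(x) \geq \lambda \quad \mbox{for every $t \in T$ and every leg $x$ of $D_t$.}
\end{equation}

Suppose on the contrary that $D = D_t$ has a leg $x$ with $\ell_D(x) \leq \lambda-1$, and let $\omega$ be a shortest walk in $H_D$ between the two sides of $x$. Follow the edge through $x$ away from $D$ until it first meets a vertex or a patch, and let $e$ be the arc traversed. We distinguish three cases. Note that when a patch is enlarged, each of its regions lies in a region of the new patch, so the values of $\ell$ do not increase.

\smallskip
\emph{Case 1: $e$ ends at a vertex $v$ outside all the patches.} Then $v$ is a qubit. Add to $D$ a thin neighborhood of $e$ and $v$. The leg $x$ is replaced by three new legs, where $\ell \leq \lambda+1$ by \eqref{E:step}. This is an admissible family with more qubits, a contradiction.

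\smallskip
\emph{Case 2: $e$ ends at a leg $x'$ of another patch $D' = D_{t'}$.} Let $\omega'$ be a shortest walk in $H_{D'}$ between the two sides of $x'$. Draw $\omega$ in $D$ and close it up by a short arc across the edge at $x$. The resulting curve lies in $D$, and when pushed off the qubits it crosses $G$ an odd number of times. So its class is $t$. In the same way $\omega'$ gives a curve of class $t'$.

The regions at the two ends of either side of $e$ lie in one face of $G$. Hence $\omega$ and $\omega'$, joined along the two sides of $e$, form a closed walk in $H$. Its class is $t+t'$, which is nonzero because $M \geq 4$. The diagonals that it uses an odd number of times form a cycle of the same class and of size at most $(\lambda-1) + (\lambda+1) < \delta(G)$. This is a contradiction.

\smallskip
\emph{Case 3: $e$ ends at another leg $x'$ of $D$.} Let $\omega'$ be a shortest walk in $H_D$ between the two sides of $x'$. By Lemma~\ref{ML}(a), the walks $\omega$ and $\omega'$ have a common region $R$. Fix one side of $e$. Start from the region beside $x$ on this side, go along $\omega$ to $R$, continue along $\omega'$ to the region beside $x'$ on the same side, and return beside $e$. This is a closed walk in $H$ of length at most $2\lambda < \delta(G)$, so its class is zero.

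A thin neighborhood $A$ of $D \cup e$ is an annulus whose only twist is $t$. Our closed walk is drawn in $A \setminus \{t\}$ and runs along $e$ exactly once, so modulo $2$ it is homologous in $A \setminus \{t\}$ to one of the two boundary circles of $A$. That circle has class zero, and therefore the disk that it bounds outside $A$ contains no twist. Thus one component $U$ of $S^2 \setminus (D \cup e)$ is a disk without twists.

No other patch meets $U$, since each is connected, avoids $D \cup e$, and contains a twist. Add to $D$ the closure of $U$ and a thin strip along the other side of $e$. Every point of $G \cap U$ is connected to a leg of $D$ within $G \cap \overline{U}$, because $G$ is connected. So the result is again a patch. Its legs are among the legs of $D$ other than $x$ and $x'$. We have found an admissible family with at least as many qubits and fewer legs, a contradiction.

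\smallskip
This proves \eqref{E:claim}. By Lemma~\ref{ML}(b) each of the $M$ patches contains at least $\lambda^2/2$ qubits. Since $\lambda \geq \delta(G)/2 - 1$, we conclude that
\begin{equation}\label{E:rough}
n \geq \frac{M}{8} \bigl( \delta(G) - 2 \bigr)^2 \qquad \mbox{whenever } \delta(G) \geq 2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L:refine} we have $\delta(G_m) \geq (m - \frac12)\, \delta(G)$. For $m \geq 3$ we may therefore apply \eqref{E:rough} to $G_m$, and we get
\[
m^2 n \geq \frac{M}{8} \left( \left( m - \tfrac12 \right) \delta(G) - 2 \right)^2 .
\]
Dividing by $m^2$ and letting $m \to \infty$ gives $8n \geq M \delta(G)^2$. Since $M = 2(k+1)$ and $\delta(G) \geq d$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{ProofT2}
We first build a graph $G$ for which $8n$ is close to $M\delta(G)^2$, and then we refine it.

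Start with a cycle $v_1 v_2 v_3 v_4$ on the sphere. For $i = 5, \ldots, k+3$ put a vertex $v_i$ in a face bounded by $v_{i-4} v_{i-3} v_{i-2} v_{i-1}$, and join it to $v_{i-3}$ and $v_{i-1}$. The resulting plane graph $\Gamma$ is simple and bipartite. Its vertex degrees are at most $4$, and it has $k+1$ faces, all bounded by cycles of four edges. Give every edge the length $r$. Then each face has perimeter $4r$, and every closed curve in $\Gamma$ of length less than $4r$ is contractible in $\Gamma$.

Next let $w = 2r+1$ and consider the cylinder
\[
\left[ -\frac{w}{2}, \frac{w}{2} \right] \times (\mathbb{R}/4r\mathbb{Z}),
\]
tiled by the unit squares whose corners $(x,y)$ satisfy $x \in \frac12 + \mathbb{Z}$ and $y \in \mathbb{Z}$. The involution $(x,y) \mapsto (-x,-y)$ preserves the tiling. Its fixed points are $(0,0)$ and $(0,2r)$, which are midpoints of sides. We call the quotient a \emph{cap}. It is a disk with boundary length $4r$, tiled by $2rw$ squares, in which two sides are folded at their midpoints. The image of the circle $x=0$ is an arc between these two midpoints, and we call it the \emph{spine} of the cap.

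Glue a cap into every face of $\Gamma$, by an isometry of the boundaries that sends the points $(w/2, jr)$, $j = 0,1,2,3$, to the vertices of $\Gamma$. We obtain a sphere tiled by unit squares. Put a qubit at the center of each square and a twist at the midpoint of each folded side, and join each center to the midpoints of the four sides of its square. This defines a connected graph $G$ with
\[
2r(2r+1)(k+1) \ \mbox{ qubits and } \ 2(k+1) \ \mbox{ twists.}
\]
Its faces correspond to the vertices of the tiling, and the edges of $H$ can be drawn as the diagonals of the squares.

\begin{lemma}\label{L:cap}
We have $\delta(G) \geq 4r$.
\end{lemma}
\begin{proof}
Measure lengths in each cap by $\max(|dx|, |dy|)$. Then each diagonal has length $1$, and lengths on $\Gamma$ are unchanged. A cycle of $H$ is an edge-disjoint union of closed walks, so it suffices to show that a closed walk $\gamma$ in $H$ of length less than $4r$ has class zero.

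A cap without its spine can be identified with $(0, w/2] \times (\mathbb{R}/4r\mathbb{Z})$. Hence the complement of all the spines deformation retracts onto $\Gamma$ by the map $\pi(x,y) = (w/2,y)$, which does not increase lengths. If $\gamma$ meets no spine, then it is homotopic in $S^2 \setminus T$ to $\pi(\gamma)$, and this curve is contractible in $\Gamma$. Each spine is at distance $w/2$ from $\Gamma$, so a closed curve meeting two spines has length at least $2w > 4r$. We may therefore assume that $\gamma$ meets the spine of exactly one cap $K$.

Consider a maximal subarc $\eta$ of $\gamma$ outside $K$. Its ends lie on $\partial K$, and its length is less than $4r - w < 2r$. Let $\eta'$ be a shortest arc of $\partial K$ with the same ends. Its length is at most $2r$, so $\pi(\eta)$ and $\eta'$ form a contractible closed curve in $\Gamma$. Thus $\eta$ is homotopic to $\eta'$ with fixed ends. Moreover $\eta'$ is no longer than $\pi(\eta)$, since an embedded arc in a graph is shortest in its homotopy class. Replacing each $\eta$ by $\eta'$, we obtain a closed curve in $K \setminus T$ of length less than $4r$ with the same class as $\gamma$.

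This class is even, so the curve lifts to a closed curve in the cylinder. The lift has length less than $4r$ and is therefore contractible in the cylinder. It follows that, in the complement of the two fixed points, it is homologous to a sum of small circles around them. Each such circle projects to a circle traversed twice. Hence the class of $\gamma$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We take the code of the refinement $G_m$. No qubit is adjacent to two twists, so deleting the pendant edges leaves a graph with degrees $3$ and $4$, as in the introduction. The code has $2r(2r+1)m^2(k+1)$ qubits, and it has $k$ logical qubits by Lemma~\ref{L:class}. Lemmas~\ref{L:class}, \ref{L:refine}, and \ref{L:cap} give
\[
d \geq \left( m - \tfrac12 \right) 4r = 2r(2m-1).
\]

Four corners of squares meet at each vertex of the tiling in the interior of a cap. A vertex on $\Gamma$ belongs to at most four caps and receives two corners from each. Refinement replaces every corner by $m$ corners, and its new vertices have $2m$ or $2$ corners. So every check has weight at most $8m$.

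It remains to place the qubits in the plane. Dividing the coordinates $x$ and $y$ by $w/2$ and $r$ turns every cap into the same piecewise flat disk. Fix a piecewise linear homeomorphism from this disk onto the unit square that preserves boundary length and sends the four vertices of $\Gamma$ to the corners. After rescaling, we have identified each cap with an $r \times r$ square by a map whose bi-Lipschitz constant is absolute.

Cut each of these squares into two triangles, send $v_i$ to the point $r\,(i, (-1)^i)$, and extend affinely over the triangles. Every face of $\Gamma$ has two vertices of even index and two of odd index, and these indices differ by at most $4$. So the image triangles are nondegenerate and have only finitely many shapes. We obtain a map from the sphere to $\mathbb{R}^2$ that is bi-Lipschitz on each triangle, and a unit disk meets only boundedly many of the image triangles. All these bounds are absolute.

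Place the $m^2$ qubits that come from a unit square of the tiling at the image of its center. Then a unit disk contains $O(m^2)$ qubits. The qubits of any check come from unit squares with a common vertex, so they lie in a set of bounded diameter.
\end{proof}

\section{Surface codes on surfaces of higher genus}\label{S:last}
The definition of the code makes sense for a graph $G$ embedded in a closed orientable surface $\Sigma$, provided that all its faces are disks. Each handle spoils at most one of our patches, and this leads to the following statement.

\begin{theorem}\label{T3}
Suppose $G$ is embedded as above in a surface of genus $g$ and has at least four twists. Then the parameters of its code satisfy
\[
\left( k + 1 - \frac{5g}{2} \right) d^2 \leq 4n .
\]
\end{theorem}
\begin{proof}
Take classes in $H_1(\Sigma \setminus T; \mathbb{F}_2)$, define their parity by the number of crossings with $G$, and define $\delta(G)$ as before. The first two paragraphs of the proof of Lemma~\ref{L:class} apply, with $|F| = n + 2 - 2g - M/2$. They show that $k = 2g + M/2 - 1$ and that every element of $\mathcal{S}$ has class zero, so $d \leq \delta(G)$. Lemmas~\ref{L:refine} and \ref{ML} and Cases~1 and 2 of Section~\ref{ProofT1} are unchanged.

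In Case~3 we again find that a boundary circle of the annulus $A$ has class zero. It therefore bounds a subsurface without twists, which determines a component $U$ of $\Sigma \setminus (D \cup e)$. If $U$ is a disk we reach the same contradiction. So \eqref{E:claim} can fail for a patch only if that patch has such a component $U$ of positive genus.

The components $U$ and $U'$ of two different patches $D$ and $D'$ are disjoint. Indeed, the connected set $D' \cup e'$ contains a twist and avoids $D \cup e$, so it avoids $U$. Hence $U \cup D$ lies in a single component of $\Sigma \setminus (D' \cup e')$, and this component contains a twist, so it is not $U'$. Since $\Sigma$ contains at most $g$ disjoint subsurfaces of positive genus, \eqref{E:claim} holds for at least $M-g$ patches.

Thus \eqref{E:rough} holds with $M-g$ in place of $M$, and refinement gives $8n \geq (M-g)\, d^2$ as in Section~\ref{ProofT1}. Finally $M - g = 2k + 2 - 5g$.
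\end{proof}

In particular, $\limsup kd^2/n \leq 4$ for every family of these codes whose genus is $o(k)$. By Theorem~\ref{T2}, no such family has a better limiting ratio than can be reached on the sphere.

\begin{thebibliography}{99}

\bibitem{Bom}
H.~Bombin.
\newblock Topological order with a twist: Ising anyons from an Abelian model.
\newblock {\em Phys. Rev. Lett.}, 105:030403, 2010.

\bibitem{BM}
H.~Bombin and M.~A. Martin-Delgado.
\newblock Optimal resources for topological two-dimensional stabilizer codes: comparative study.
\newblock {\em Phys. Rev. A}, 76:012305, 2007.

\bibitem{BPT}
S.~Bravyi, D.~Poulin, and B.~Terhal.
\newblock Tradeoffs for reliable quantum information storage in 2D systems.
\newblock {\em Phys. Rev. Lett.}, 104:050503, 2010.

\bibitem{CF}
V.~Chepoi and B.~Fichet.
\newblock A note on circular decomposable metrics.
\newblock {\em Geom. Dedicata}, 69:237--240, 1998.

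\bibitem{Del}
N.~Delfosse.
\newblock Tradeoffs for reliable quantum information storage in surface codes and color codes.
\newblock In {\em IEEE International Symposium on Information Theory}, pages 917--921, 2013.

\bibitem{DIP}
N.~Delfosse, P.~Iyer, and D.~Poulin.
\newblock Generalized surface codes and packing of logical qubits.
\newblock arXiv:1606.07116, 2016.

\bibitem{Fet}
E.~Fetaya.
\newblock Bounding the distance of quantum surface codes.
\newblock {\em J. Math. Phys.}, 53:062202, 2012.

\bibitem{GNBJ}
C.~Gidney, M.~Newman, P.~Brooks, and C.~Jones.
\newblock Yoked surface codes.
\newblock arXiv:2312.04522, 2023.

\bibitem{Iva}
S.~V. Ivanov.
\newblock Filling minimality of Finslerian 2-discs.
\newblock {\em Proc. Steklov Inst. Math.}, 273:176--190, 2011.

\bibitem{KPEB}
M.~S. Kesselring, F.~Pastawski, J.~Eisert, and B.~J. Brown.
\newblock The boundaries and twist defects of the color code and their applications to topological quantum computation.
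\newblock {\em Quantum}, 2:101, 2018.

\bibitem{Kit}
A.~Kitaev.
\newblock Anyons in an exactly solved model and beyond.
\newblock {\em Ann. Physics}, 321:2--111, 2006.

\bibitem{Lin}
S.~Lins.
\newblock A minimax theorem on circuits in projective graphs.
\newblock {\em J. Combin. Theory Ser. B}, 30:253--262, 1981.

\bibitem{Low}
G.~H. Low, W.~J. Huggins, D.~W. Berry, T.~Khattar, A.~F. White, N.~C. Rubin, and R.~Babbush.
\newblock A denser planar surface code.
\newblock arXiv:2605.30455, 2026.

\bibitem{OS}
H.~Okamura and P.~D. Seymour.
\newblock Multicommodity flows in planar graphs.
\newblock {\em J. Combin. Theory Ser. B}, 31:75--81, 1981.

\bibitem{Pu}
P.~M. Pu.
\newblock Some inequalities in certain nonorientable Riemannian manifolds.
\newblock {\em Pacific J. Math.}, 2:55--71, 1952.

\bibitem{SY}
R.~Sarkar and T.~J. Yoder.
\newblock A graph-based formalism for surface codes and twists.
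\newblock {\em Quantum}, 8:1416, 2024.

\bibitem{Sho}
P.~W. Shor.
\newblock Scheme for reducing decoherence in quantum computer memory.
\newblock {\em Phys. Rev. A}, 52:R2493--R2496, 1995.

\bibitem{YK}
T.~J. Yoder and I.~H. Kim.
\newblock The surface code with a twist.
\newblock {\em Quantum}, 1:2, 2017.

\end{thebibliography}

\end{document}
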